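\documentclass[pre,aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\td}{\tau_d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}
\title{Zero threshold and collisional saturation of the giant dune
instability\\ in a non conservative system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the barchan field model of G\'enois \emph{et al.} show a
stationary phase at low injection, and a sub-critical instability
producing giant dunes at high injection. We study this frontier
analytically. Without collisions, we prove that it lies at zero. For
every positive injection rate, the volume of sand per unit area of a
large field diverges, along a sequence of times, linearly up to a
logarithm. The dilute state is only metastable, although it outlives any
power of the inverse injection rate. Collisions restore a threshold. In
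the dilute limit we derive from the microscopic rules a closed equation
for a giant dune, valid as long as it is the widest dune of the field.
This equation has a saddle-node bifurcation on an explicit line of the
phase diagram, beyond which the giant grows to a finite size.
\end{abstract}

\maketitle

\section{Introduction}

When mass is injected into an extended system and evaporates from it, no
conservation law fixes the density, and a stationary state need not
exist. In lattice models of coalescence, deposition and evaporation, a
phase of finite mass and a growing phase are separated by a critical
deposition rate~\cite{MKB}, which is proved to be positive~\cite{CRTZ}.
In other systems, such as bootstrap percolation, the threshold seen in
simulations vanishes in the thermodynamic limit, because rare droplets
eventually invade the system~\cite{vanEnter,AL}. The two situations are
hard to tell apart numerically.

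Barchan fields raise the same question. A dune collects sand in
proportion to its width and loses it at a nearly constant rate. Hersen
\emph{et al.} deduced that a single dune in a given flux is unstable, and
that a homogeneous field is linearly unstable too~\cite{Hersen}.
Collisions~\cite{Diniega,Duran} and calving~\cite{Worman} were then
proposed as regulating mechanisms. They have been studied by simulation
and by mean-field equations~\cite{Robson}; see Ref.~\cite{Franklin} for a
recent account.

G\'enois \emph{et al.} combined random injection, sand exchange and
collisions in a minimal model~\cite{GRL,EPJB}. Its phase diagram depends
on an injection parameter $\xi$ and a collision parameter
$\eta$~\cite{G16}. At low $\eta$, their simulations show a stationary
phase which gives way to giant dunes when $\xi$ is of order one. They
attributed this instability to sand exchange, and inferred from
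metastability and hysteresis that it is sub-critical. To our knowledge,
its threshold has not been calculated, and the existence of the
stationary phase has not been settled.

We obtain two results. At $\eta=0$, a large field never becomes
stationary, whatever the value of $\xi>0$ (Theorem~\ref{th:frozen}). At
small $\xi$ and $\eta$, a giant dune obeys a one-variable equation, whose
bifurcation gives a threshold $\xi_c\propto\eta$ with no adjustable
parameter (Theorem~\ref{th:seed}). After recalling the model, we
establish the properties of sand exchange on which the first result
rests. We then show that the dilute state is long-lived, and treat the
instability without and with collisions.

\section{Description of the model}

A dune $j$ has a center $(x_j,y_j)$, a width $w_j$ and a volume
$V_j=w_j^3$. It covers the interval $I_j=[x_j-w_j/2,x_j+w_j/2]$, and moves
toward decreasing $y$ at speed $\alpha/w_j$. Dunes of width $w_0$ are
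born according to a Poisson process of rate $\lambda$ per unit area. They
are removed when their width falls to $w_m<w_0$ or below.

Each dune emits sand at rate $\Phi$, uniformly over its width. The sand
is caught by the first dune that it meets within a distance $d_0$
downwind, and is lost otherwise. We choose units in which $\Phi=d_0=1$.
The flux $q(x,y,t)$ is then $1/w_i$, where $i$ is the nearest dune with
$y<y_i<y+1$ and $x\in I_i$. It is zero if there is no such dune. Volumes
obey
\begin{equation}
\dot V_j=-1+\int_{I_j}q(x,y_j,t)\,dx. \label{eq:V}
\end{equation}

A collision takes place when a dune of width $w'$ reaches the ordinate of
a dune of width $w$ with a lateral overlap $\sigma>0$. There are three
outcomes, with fixed thresholds $\varepsilon_t,\varepsilon_p>0$.
\begin{itemize}
\item If $\sigma=w'$ and $\sigma/w<\varepsilon_t$, the dunes merge.
\item If $\sigma<w'$ and $\sigma/w<\varepsilon_p$, three dunes come out,
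with volumes $\sigma w^2$, $(w-\sigma)w^2$ and $w'^3$.
\item Otherwise two dunes come out, with volumes $\sigma w^2$ and
$(w-\sigma)w^2+w'^3$.
\end{itemize}
Each product starts at the ordinate of the collision, and at the mean
abscissa of the sand it is made of.

The quantity $\td=w_0^3-w_m^3$ is both the lifetime of a lone dune and
the volume that it releases. The control parameters of Ref.~\cite{G16}
are
\begin{equation}
\xi=\lambda\td,\qquad
\eta=\alpha\td\left(\frac1{w_m}-\frac1{w_0}\right), \label{eq:param}
\end{equation}
together with $\delta=w_m/w_0$ and $\Delta=w_0/d_0$, whose reference
values are $\delta=\Delta=0.1$.

Our conventions are the following. Distances are measured between
centers, and births occur whether or not the ground is occupied (the
version of Ref.~\cite{GRL} restricts them to empty places). Time is
continuous. In place of the time step of the simulations, the products of
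a collision cannot collide again during a fixed time $\Delta t>0$. The
field has a width $\ell$ and a length $L$, and is initially empty unless
stated otherwise. It is periodic in $x$. Unlike the field of
Ref.~\cite{G16}, it is open in $y$, so that a dune cannot meet its own
wake.

We write $m(t)$ for the mean volume of sand per unit area. Only births
increase the total volume, so
\begin{equation}
m(t)\le\lambda w_0^3\,t. \label{eq:upper}
\end{equation}

\section{Analysis of the sand exchange}\label{sec:exchange}

In this section $\eta=0$, so that dunes do not move. The history of a
dune then depends only on the births at larger ordinates. The dynamics is
obtained by solving Eq.~\ref{eq:V} dune after dune, starting from the
upwind side. Since $q\le1/w_m$, no width at time $t$ exceeds
\begin{equation}
\bar w(t)=\left(w_0^2+\frac{2t}{3w_m}\right)^{1/2}.
\end{equation}
We take $L\ge2$, and $\ell$ large compared with $\bar w$ at all the times
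considered. Constants $C$ do not depend on $t$, $\ell$ or $L$.

Let $(x,y)$ be a point chosen uniformly in the part $0\le y\le L-1$ of
the field, independently of the births. Probabilities and means include
this choice. Let $B$ be the set of dunes with $y<y_j<y+1$. Then
\begin{equation}
\E\sum_{j\in B}V_j(t)\le2\ell\,m(t). \label{eq:band}
\end{equation}
We call $a_j=1/w_j$ the flux emitted by dune $j$, and
$q_j(x')=q(x',y_j,t)$ the flux that it receives.

One property is used repeatedly. List, from upwind to downwind, the dunes
of $B$ which cover a given abscissa $x'$. For each of them but the first,
$q_j(x')$ is the flux $a$ of the previous one. The flux $a$ of the last
one is $q(x',y,t)$. Sums of the form $\sum_j[f(q_j)-f(a_j)]$ along this
list therefore telescope.

\subsection{A Lyapunov functional}

The mismatch between what a dune receives and what it emits is measured
by $D_j=\int_{I_j}(q_j-a_j)^2dx'$.

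\begin{lemma}\label{lem:H}
With $C_D=w_m^{-2}+3\lambda w_0^2$,
\[
\E\int_0^t\sum_{j\in B}D_j\,ds\le C_D\,\ell\,t .
\]
\end{lemma}

\emph{Proof.} Since $\int_{I_j}a_j\,dx'=1$, Eq.~\ref{eq:V} gives
\begin{align*}
\frac{d}{dt}\,3w_j^2&=2\int_{I_j}a_j(q_j-a_j)\,dx'\\
&=\int_{I_j}(q_j^2-a_j^2)\,dx'-D_j .
\end{align*}
At each abscissa the sum of $q_j^2-a_j^2$ telescopes, and is at most
$w_m^{-2}$. So $\sum_B3w_j^2$ increases at a rate at most
$\ell w_m^{-2}-\sum_BD_j$ between births and removals. Births add
$3w_0^2$ at rate $\lambda\ell$, and removals decrease the sum. As it is
non-negative and starts from zero, the bound follows. $\square$

\subsection{Supply of sand}

Let $J$ be the interval of length $W<\ell$ centered on $x$. Its supply
between the times $t$ and $2t$ is
\begin{equation}
\Sigma(t,W)=\int_t^{2t}\!ds\int_Jq(x',y,s)\,dx'.
\end{equation}
The next lemma says that the supply can only be low if sand is being
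stored upwind.

\begin{lemma}\label{lem:supply}
(a) Let $m^*=\sup_{s\le2t}m(s)$. Then
\[
\Prob\Big[\Sigma<\frac{\xi Wt}2\Big]\le
C\Big(\frac1{Wt}+\frac{m^*}t+\frac{\sqrt{m^*}}W\Big).
\]
(b) Let $t\ge\td$ and $p=1-e^{-\xi w_m}$. If the mean volume per unit
area in dunes wider than $R$ is at most $M$ during $[t,2t]$, then
\[
\Prob\Big[\Sigma<\frac{pWt}{2R}\Big]\le
C\Big(\frac1{Wt}+\frac M{R^2}\Big).
\]
\end{lemma}

\emph{Proof.} (a) Let $S$ be the sum of $V_j-w_m^3$ over the dunes of $B$
with $x_j\in J$. It jumps by $\td$ at a birth, and does not jump at a
removal. Between births,
\[
\dot S=\sum_{j\in B}\int_{I_j}1_J(x_j)\,(q_j-a_j)\,dx'.
\]
If $1_J(x_j)$ is replaced by $1_J(x')$, the sum telescopes and is at
least $-\int_Jq(x',y,s)\,dx'$. The error is at most
\[
e=\sum_{j\in B}\int_{I_j}|1_J(x_j)-1_J(x')|\,|q_j-a_j|\,dx',
\]
which bounds the lateral leak of sand. Therefore
\begin{equation}
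\Sigma\ge\td N-S(2t)-\int_t^{2t}e\,ds, \label{eq:balance}
\end{equation}
where the number $N$ of births is a Poisson variable of mean
$\lambda Wt$.

Equation~\ref{eq:band} gives $\E S(2t)\le2Wm^*$. For $x'\in I_j$, the
average of $|1_J(x_j)-1_J(x')|$ over $x$ is at most $w_j/\ell$. Applying
the Cauchy--Schwarz inequality twice, then Eq.~\ref{eq:band} and
Lemma~\ref{lem:H}, we find
\begin{align*}
\E\int_t^{2t}e\,ds&\le\frac1\ell\,\E\int_t^{2t}\sum_{j\in B}
(V_jD_j)^{1/2}ds\\
&\le2t\sqrt{C_Dm^*}.
\end{align*}
If $\Sigma<\xi Wt/2$, then either $N<3\lambda Wt/4$, or one of the last
two terms of Eq.~\ref{eq:balance} exceeds $\xi Wt/8$. The inequalities of
Chebyshev and Markov give the result.

(b) Put $Y(x',s)=1$ if a dune of $B$ was born within $w_m/2$ of $x'$
during $(s-\td,s)$, and $Y=0$ otherwise. Such a dune is still alive and
covers $x'$. Let $Z(x',s)$ be the number of dunes of $B$ wider than $R$
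which cover $x'$. Then $q\ge(Y-Z)/R$. The field $Y$ has mean $p$ and a
finite range of dependence, so its integral has a variance at most $CWt$.
Moreover $\E Z\le2M/R^2$. We apply Chebyshev's inequality to the event
$\iint Y<3pWt/4$, and Markov's to $\iint Z>pWt/4$. $\square$

\section{Long-lived dilute states}

We now allow collisions. Say that two births are related once dunes
descending from them have exchanged sand or collided. We call
\emph{families} the classes generated by this relation.

\begin{lemma}\label{lem:dilute}
Fix $r>0$. Suppose that $\eta\le1$, and that $\ell$, $L$ and the time of
observation are at most $\xi^{-r}$. There are constants $n$ and $C$ such
that the following holds with a probability tending to one as $\xi\to0$.
Every family fits in a space-time box of side $C$, and no such box
contains more than $n$ births.
\end{lemma}

\emph{Proof.} A family of at most $n$ births receives a volume at most
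$nw_0^3$. The sand emitted by its most downwind dune leaves the family,
so the family lasts at most a time $nw_0^3$. Speeds are bounded. A line
of descent undergoes at most one collision per time $\Delta t$, and each
collision shifts it by at most twice the largest width. The family
therefore has a space-time diameter at most some $R(n)$.

Consider the first time at which a family exceeds $n$ births. It is
formed by linking families of at most $n$ births. Adding these one at a
time, we find $n+1$ births in a box whose side $C\ge R(n)$ depends on $n$
but not on $\xi$. The probability that some box of side $C$ holds $n+1$
births is $O(\xi^{n+1-3r})$. It tends to zero for $n\ge3r$. $\square$

Thus no dune exceeds the volume $nw_0^3$ in a field whose size and age
are powers of $1/\xi$. This agrees with the dilute states observed in
Refs.~\cite{GRL,G16}. We show next that, without collisions, they do not
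last.

\section{Giant dunes without collisions}

\subsection{Description}

\begin{theorem}\label{th:frozen}
Let $\eta=0$ and $\xi>0$. Fix $M>0$, $\gamma>2$ and $0<\kappa<1/3$. There
are $T$ and $\ell_0$ such that, in every field with $\ell\ge\ell_0$ and
$L\ge2$:

(a) at some time $t\le T$,
\[
m(t)>\frac{M\,t}{\ln^\gamma(2+t)};
\]

(b) at some time $t\le T$, the mean volume per unit area in dunes wider
than $t^\kappa$ exceeds $M$.
\end{theorem}

By Eq.~\ref{eq:upper}, these times go to infinity with $M$, and statement
(a) is optimal up to the logarithm. There is no condition on $\xi$,
$\delta$ or $\Delta$.

The argument is of the critical droplet type~\cite{vanEnter,AL}. If the
field stores little sand, the supply is large, and a wide enough dune
grows faster than Eq.~\ref{eq:upper} allows. The difficulty is that the
rare event which creates such a dune could also spoil its future supply.
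We therefore create it by births which leave no trace upwind.

\subsection{Analytic arguments}

Suppose that (a) or (b) fails on $[0,T]$. We will reach a contradiction
for a value of $T$ which does not depend on $\ell$ or $L$.

Put $\nu=1/2$ in case (a). In case (b), put $\nu=(1-\kappa)/2$ and
$R=(2t)^\kappa$. In both cases $1/3<\nu\le1/2$. Let $W(t)=ct^\nu$, with
$c^2\le\min(\xi/12,p/24)$. For large $t\le T/2$, Lemma~\ref{lem:supply}
gives
\begin{equation}
\Prob\big[\Sigma(t,W(t))<6W(t)^3\big]\le\epsilon(t), \label{eq:eps}
\end{equation}
where $\epsilon(t)=C(\ln t)^{-\gamma/2}$ in case (a), and
$\epsilon(t)=Ct^{-2\kappa}$ in case (b). In both cases
$\sum_{k\ge0}\epsilon(2^kt)\to0$ as $t\to\infty$.

We add a test dune $G$ at the random point $(x,y)$ and follow its volume.
It has no influence on the flux $q(\cdot,y,\cdot)$.

\subsubsection{A small seed}

Let $w_2=(w_0^3-\td/2)^{1/3}$. Choose $b\in(0,\td/2)$ so small that
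$w_1=(w_m^3+b)^{1/3}$ satisfies $b<(1-w_1/w_2)\td/2$. Put $\theta=\td-b$.

Consider first an ideal history. The dune $G$ is born at time zero. A
feeder is born in $B$, at the abscissa $x$, at each of the times
$0,\theta,\dots,(n-1)\theta$, further upwind than the previous one. There
are no other dunes.

A feeder has width $w_1$ when the next one is born. During the following
time $\td/2$, the new feeder is wider than $w_2$. The old one therefore
shrinks at a rate at least $1-w_1/w_2$, and is removed within that time.
The dune $G$ covers all the feeders and always receives at least a unit
rate of sand, so it never shrinks. At $t_0=n\theta$ it has received
$(n-1)\td+\theta$ and lost $n\theta$. Hence
\[
V_G(t_0)=w_0^3+(n-1)b .
\]
We fix $n$ so that this exceeds $(9w_0)^3$.

All removals occur at a non-zero rate of shrinking, so $V_G(t_0)$ is
continuous in the places and times of the births. The inequality thus
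holds for an open set of histories. With a probability bounded from
below, the births with $|x'-x|<2\bar w(t_0)$, $y<y'<y+2$ and $t<t_0$ form
such a history. The other births cannot act on it. We conclude that there
are $s_0,c_0>0$ such that, if $G$ is born at any time $s\le s_0$,
\begin{equation}
\Prob[w_G(t_0)\ge9w_0]\ge c_0. \label{eq:seed}
\end{equation}

\subsubsection{Feeding in an arbitrary flux}

Suppose that $w_G(t_0)\ge9w_0$, and that a layer of thickness $h$ just
upwind of $G$ contains no dune. The flux through this layer is arbitrary
but given. We show that a suitable choice of births in the layer makes
$G$ grow, and leaves the layer empty.

Divide the time after $t_0$ into slots of duration $3\td$, and define
$U_0=(9w_0)^3$ and
\[
n_i=\Big\lfloor\frac{U_i^{1/3}-w_0}{2w_0}\Big\rfloor,\qquad
U_{i+1}=U_i+(n_i-3)\td .
\]
Assume that $V_G\ge U_i$ at the start of slot $i$. During the slot $G$
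loses at most $3\td$, so its width stays above $U_i^{1/3}-w_0$. It
therefore covers $n_i\ge4$ disjoint columns of width $2w_0$.

Let $Q$ be the volume that the given flux brings into one column during
the slot. If $Q\ge\td$, we do nothing. If $Q<\td$, we ask for one birth
in the layer, within $w_0/4$ of the axis of the column and during the
first third of the slot. The volume of this feeder stays below
$w_0^3+Q<2w_0^3$, so it stays inside its column. It lives at most
$\td+Q<2\td$, so it is removed before the slot ends. All that it has
caught or released then belongs to $G$, which receives $Q+\td$ through
this column.

In both cases the column provides at least $\td$. Hence $V_G\ge U_{i+1}$
at the end of the slot, and the layer is empty again. Since
$n_i-3\ge U_i^{1/3}/(12w_0)$, the sequence $U_i^{2/3}$ grows at least
linearly. There is thus a constant $c_1>0$ such that
\begin{equation}
V_G(t)\ge c_1t^{3/2}\quad\text{at the times }t=t_0+3\td i. \label{eq:fed}
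\end{equation}

\subsubsection{Free growth}

We now fix $c$, requiring also $2c^3\le c_1$. We then fix a time
$t_*=t_0+3\td i_*\ge1$, and write $t_k=2^kt_*$ and $W_k=W(t_k)$ for
$k\ge0$ (from here on, the initial time $t_0$ of the previous steps is no
longer needed by name). We take $t_*$ so large that Eq.~\ref{eq:eps}
applies, that $W_k>w_m$ and $W_k^3\ge t_k$ for all $k$, and that
$\sum_k\epsilon(t_k)\le c_0/4$.

By Eq.~\ref{eq:fed}, feeding gives $V_G(t_*)\ge2W_0^3$. Suppose that
$V_G(t_k)\ge2W_k^3$ and that
\begin{equation}
\Sigma(t_k,W_k)\ge6W_k^3. \label{eq:good}
\end{equation}
During $[t_k,2t_k]$ the dune loses at most $t_k\le W_k^3$, so it keeps
covering the interval of length $W_k$. Therefore
\[
V_G(t_{k+1})\ge7W_k^3\ge2W_{k+1}^3 .
\]
By induction, $V_G(t_k)\ge2W_k^3$ as long as Eq.~\ref{eq:good} has held
at all the previous steps.

\subsubsection{Probability of this history}

Let $\mathcal B$ be the space-time box defined by
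$|x'-x|<2\bar w(t_*)$, $y<y'<y+h$ and $t<t_*$. Let $\mathcal B'$ be its
translate by one unit upwind. We fix $h<1$ so small that
$\mathcal B\cup\mathcal B'$ contains a birth with probability at most
$c_0/4$.

By Eqs.~\ref{eq:eps} and~\ref{eq:seed}, three conditions hold together
with probability at least $c_0/2$:
\begin{itemize}
\item the event of Eq.~\ref{eq:seed} occurs;
\item Eq.~\ref{eq:good} holds for all $k$ with $2t_k\le T$;
\item $\mathcal B$ and $\mathcal B'$ contain no birth.
\end{itemize}
Let $\Omega$ be the set of configurations of births outside $\mathcal B$
which meet these conditions when $\mathcal B$ is left empty. Then
$\Prob[\Omega]\ge c_0/2$.

Fix a configuration in $\Omega$. Until $t_*$, the dunes born in the two
layers outside the boxes are too far to reach the abscissas covered by
$G$. At these abscissas the flux is thus the same throughout the lower
layer, and the feeding procedure applies. It prescribes a bounded number
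of disjoint cells of $\mathcal B$, each of measure $hw_0\td/2$. The births
in $\mathcal B$ are independent of the others. So there is exactly one
birth in each prescribed cell, and none in the rest of $\mathcal B$, with
a conditional probability at least some $\beta>0$. This constant does not
depend on $T$, $\ell$ or $L$.

These feeders act on no dune upwind of $G$, and they are gone at time
$t_*$. After $t_*$, the flux reaching $G$ is therefore exactly what it
would have been without them. In particular Eq.~\ref{eq:good} still
holds. Taking $T=t_k$, we obtain
\[
\Prob\big[V_G(T)\ge2W(T)^3\big]\ge c_0\beta/2 .
\]

Finally we use the Mecke formula (Theorem 4.1 of Ref.~\cite{LP}). It
states that the mean of a non-negative sum over the points of a Poisson
process is the integral, against the intensity, of the mean contribution
of one added point. Keeping only the births with $s\le s_0$ and
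$y\le L-1$, it gives
\begin{equation}
m(T)\ge\tfrac12\lambda s_0c_0\beta\,c^3\,T^{3\nu}.
\end{equation}
Since $3\nu>1$, this contradicts Eq.~\ref{eq:upper} for a large enough
$k$, which does not depend on the field. The width $\ell_0$ only has to
be large compared with $\bar w(T)$ and $W(T)$. This proves
Theorem~\ref{th:frozen}. $\square$

\subsection{Finite size effects}

The time $T$ does not depend on the size of the field, so the divergence
is a bulk property. As $m(t)-\lambda w_0^3t$ is non-increasing, the time
in statement (a) can be rounded down to an integer at a cost
$\lambda w_0^3$. Hence $m_\infty=\limsup_{\ell,L\to\infty}m$ satisfies
\begin{equation}
\limsup_{t\to\infty}\frac{\ln m_\infty(t)}{\ln t}=1
\qquad\text{for all }\xi>0 .
\end{equation}

In a given field, both statements also hold for small enough $\eta>0$.
Indeed, as $\alpha\to0$, the probability that before time $T$ a dune
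exits, or that a difference of ordinates crosses $0$ or $1$, tends to
zero. Outside this event the volumes are those of the immobile field. The
total volume is bounded by $w_0^3$ times the number of births, so the
means converge. Any level of sand can thus be exceeded, at any $\xi>0$,
with a non-zero mobility.

\section{Giant dunes with collisions}

\subsection{Description}

We turn to the dilute corner of the phase diagram, where $\xi\to0$ at a
fixed ratio $\eta/\xi>0$. All the other parameters are fixed. We take
$\ell=L=\xi^{-2}$, and place a dune of width $u_0/\xi$ at the center of
the empty field. We call it the seed, and write $W(t)$ for its width.
After a collision, the seed is the largest product.

\begin{theorem}\label{th:seed}
Define
\begin{equation}
\xi_c=\frac{3\,\delta\,(1-\delta^4)}
{\Delta\,(1-\delta)(1-\delta^3)^2}\;\eta , \label{eq:xic}
\end{equation}
and let $\bar u$ be the solution, with $\bar u(0)=u_0$, of
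\begin{equation}
\frac{d\,\bar u^3}{d\tau}=-1+\bar u-\frac{\xi_c}{4\xi}\,\bar u^2 .
\label{eq:ode}
\end{equation}
Suppose that $\bar u>0$ on $[0,\tau_1]$. Then
\[
\xi W(t)-\bar u(\xi^3t)=O(\xi^{1/2})
\]
in probability, uniformly for $t\le\tau_1\xi^{-3}$, up to the first time
at which another dune is as wide as the seed.
\end{theorem}

The first two terms of Eq.~\ref{eq:ode} are the flux instability of
Ref.~\cite{Hersen}. The third comes from small dunes hitting the two
edges of the seed, each of which removes a whole slice of it. The
dominance of fragmentation over merging was already noticed, on a toy
model, in Ref.~\cite{G16}.

For $\xi<\xi_c$, the solution of Eq.~\ref{eq:ode} decreases to zero,
however large the seed. At $\xi=\xi_c$ a saddle-node bifurcation creates
two fixed points. With dimensions restored, their widths are
\begin{equation}
W_\pm=\frac{2d_0/\xi}{1\mp\sqrt{1-\xi_c/\xi}} . \label{eq:Wpm}
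\end{equation}
The width $W_-$ is a critical nucleus. Smaller seeds shrink, and larger
ones tend to the stable width $W_+$. The instability is therefore
sub-critical, and the growth of a lone giant saturates. For the reference
parameters $\xi_c\simeq3.34\,\eta$, and $W_+\simeq1.2\,d_0/\eta$ when
$\xi\gg\xi_c$.

\subsection{Analytic arguments}

Put $u=\xi W$. We stop the process when another dune is as wide as the
seed, or when $u$ leaves a compact interval of $(0,\infty)$ containing
the range of $\bar u$ in its interior. Until then, $\lambda$ and $\alpha$
are of order $\xi$, and $W$ is of order $1/\xi$. The seed travels a
distance $O(1/\xi)$, and stays far from the ends of the field.

\subsubsection{The seed as a test particle}

Let $y_G(t)$ be the ordinate of the seed. We compare the system with the
\emph{gas}, which has the same births and no seed. We work on the event
of Lemma~\ref{lem:dilute} for the gas.

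In both systems all the other dunes are faster than the seed, so they
cross the line $y=y_G(t)$ only downwind. Nothing located downwind of this
line acts upwind of it. The two systems therefore coincide upwind of the
line, and the seed only interacts with dunes of the gas.

These dunes have bounded widths. Each collision of the seed is thus
either a merging, or a fragmentation at one edge which removes the volume
$\sigma W^2$. In a bounded time the seed has a bounded number of
collisions, so its edges move by $O(1)$. In the absence of collisions
they move by $O(\xi)$, because $|\dot W|=O(1/W)$. All ordinates move by
$O(\xi)$.

\subsubsection{Ideal contributions}

To each birth we assign two numbers, which depend only on its position
and on the state of the seed at that moment.

The gain $g_1$ is $\td$ if the birth falls in the capture zone, the
rectangle of size $W\times1$ upwind of the seed. It is zero otherwise.
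Thus $\lambda\int g_1\,dx\,dy=u$.

The loss $g_2$ is computed as if the new dune were alone, and the seed
kept its width, abscissa and speed. It is $\sigma W^2$ if the dune would
reach the seed with a partial overlap $\sigma$, and zero otherwise. At
age $a$, a lone dune has width $w=(w_0^3-a)^{1/3}$. The dunes which
arrive at an age within $da$ are born in a strip of thickness
$\alpha(1/w-1/W)\,da$. At each of the two edges, $\sigma$ runs over
$(0,w)$ with the abscissa. Hence
\begin{align}
\lambda\int g_2\,dx\,dy
&=\lambda\alpha W^2\int_0^{\td}\Big(\frac1w-\frac1W\Big)w^2\,da
\nonumber\\
&=\tfrac34\lambda\alpha(w_0^4-w_m^4)W^2+O(\xi)\nonumber\\
&=\frac{\xi_c}{4\xi}\,u^2+O(\xi), \label{eq:loss}
\end{align}
where the last line follows from Eqs.~\ref{eq:param} and~\ref{eq:xic}.

The sum of $g_1-g_2$ over the births, minus the time integral of its mean
rate, is a martingale. Its variance grows at a rate
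$O(1+\lambda\alpha W^4)=O(\xi^{-2})$. By Doob's inequality, its supremum
up to time $\tau_1\xi^{-3}$ is $O(\xi^{-5/2})$ in probability.

\subsubsection{Errors}

We compare these numbers with the true changes of volume. If a zone of
area $A$ is determined by the past, births fall in it at a mean rate
$\lambda A$. Pairs of births falling in two such zones within a bounded
delay occur at a mean rate $O(\lambda^2AA')$.

\emph{Gains.} A family gives the seed at most $O(1)$, by capture or
merging. A family of one birth gives exactly $g_1$, unless it is born
within $O(1)$ of a lateral side of the capture zone, or within $O(\xi)$
of one of its two other sides. This margin has an area $O(1)$, so it
receives births at a rate $O(\xi)$. Larger families appear near the
capture zone at a rate $O(\lambda^2W)=O(\xi)$. The mean error on the
gains is thus $O(\xi)$ per unit time.

\emph{Losses.} Trace a dune which hits the seed back through its family.
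It descends from a birth which occurred a bounded time earlier, within
$O(\xi)$ of the line $y=y_G$ and within $O(1)$ of the point of impact.
Call \emph{candidate} a birth within $O(\xi)$ of the line and $O(1)$ of
an edge. This zone has an area $O(\xi)$ and contains the support of
$g_2$. Every fragmentation of the seed is due to the family of a
candidate.

Consider also the zone within $O(1)$ of the two edge points, or within
$O(\xi)$ of the segment joining them, with larger constants. Its area is
$O(1)$. A candidate is \emph{regular} if no other birth falls in this
zone within a large bounded delay, before or after. There are three
sources of error.
\begin{itemize}
\item Irregular candidates appear at a rate $O(\lambda^2\xi)=O(\xi^3)$.
Each causes an error $O(W^2)$.
\item Some candidates lie within a relative distance $O(\xi)$ of a
discontinuity of $g_2$, that is, of a complete overlap or of an arrival
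at age $\td$. They fall in an area $O(\xi^2)$, hence at a rate
$O(\xi^3)$. Each causes an error $O(W^2)$.
\item The other candidates appear at a rate $O(\xi^2)$. Such a dune is
alone in its family, and no other dune hits the seed from a time
$\Delta t$ before its birth until its removal. Until it arrives, the seed
keeps its abscissa, its width up to $O(\xi)$ and its speed up to
$O(\xi^4)$. The true loss is then $g_2+O(\xi W^2)$.
\end{itemize}
Each source gives a mean error $O(\xi)$ per unit time.

The accumulated error up to time $\tau_1\xi^{-3}$ is therefore
$O(\xi^{-2})$ in mean. At any time, the families which have not finished
acting on the seed account for a further $O(W^2)=O(\xi^{-2})$.
Multiplying the volume balance by $\xi^3$, we find, with $\tau=\xi^3t$,
\[
u^3=u_0^3+\int_0^\tau\Big(-1+u-\frac{\xi_c}{4\xi}u^2\Big)d\tau'
+O(\xi^{1/2}),
\]
uniformly and in probability. The integrand is a Lipschitz function of
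$u^3$ on the chosen interval. As in the usual theory of fluid
limits~\cite{Kurtz}, Gronwall's lemma gives $u-\bar u=O(\xi^{1/2})$. In
particular, the probability that the process was stopped because $u$ left
the interval tends to zero. This proves Theorem~\ref{th:seed}. $\square$

\section{Conclusion}

\subsection{Summary}

Sand exchange alone has no threshold. On the axis $\eta=0$ the field is
unstable for every $\xi>0$, and its volume grows with the largest
exponent that the injection allows. What appears there as a stationary
phase is a metastable state, which survives longer than any power of
$1/\xi$.

Fragmenting collisions give a lone giant a threshold. Near the origin of
the phase diagram, it can sustain itself only beyond the line of
Eq.~\ref{eq:xic}. Its critical and final sizes are then given by
Eq.~\ref{eq:Wpm}. The two unstable runs displayed in Ref.~\cite{G16} have
$(\xi,\eta)=(2.15,0.3)$ and $(2.73,1)$, for which Eq.~\ref{eq:xic} gives
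$\xi_c\simeq1.0$ and $3.3$. These runs are not dilute, and the second
lies below the line, so only the order of magnitude can be compared.

\subsection{Analogies and future work}

The collisionless field behaves like bootstrap
percolation~\cite{vanEnter,AL}, and unlike the lattice model of
Ref.~\cite{CRTZ}. The reason is that the capture rate grows without bound
with the size of a dune, while the loss rate does not. Our bound on the
lateral leak, through a dissipation integral, is in the spirit of the
coarsening bounds of Kohn and Otto~\cite{KO}. The slices shed by a giant
regulate its size much as calving does in Ref.~\cite{Worman}.

Several points remain open. Theorem~\ref{th:frozen} holds along a
sequence of times, and we do not know whether the logarithm can be
removed. Theorem~\ref{th:seed} stops if the fragments left by the seed
gather into a second giant, which we have not excluded. It therefore
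gives the threshold for one giant, and says nothing of a field crowded
with them. Whether a true stationary phase exists at a fixed $\eta>0$ is
still unknown, and the percolable phase of Ref.~\cite{G16} is outside the
range of our results.

\end{document}
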